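\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{ytableau}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Newt}{\mathrm{Newton}}

\title{A Short Proof of Saturation for Non-Symmetric Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bechtloff Weising and Black that every non-symmetric Macdonald polynomial has M-convex support, and hence a saturated Newton polytope. When the boxes of a diagram are numbered row by row, a greedy algorithm shows that the monomials of the Haglund--Haiman--Loehr formula are determined by the Gale order on sets of integers. The exchange axiom then follows by moving one box. As a by-product, we obtain explicit inequalities for the Newton polytope.
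\end{abstract}

\maketitle

\section{Introduction}

A basic question about a polynomial defined by a recurrence or an orthogonality relation is which monomials it contains. The exponent vectors of these monomials form its \textbf{support}, and their convex hull is its \textbf{Newton polytope}. The polynomial is \textbf{saturated} if every lattice point of the Newton polytope lies in the support. Saturation often comes from the stronger property of \textbf{M-convexity}, a version of the matroid basis exchange axiom for integer vectors \cite{Murota}. This property also characterizes the supports of Lorentzian polynomials \cite{BH}.

Monical, Tokcan, and Yong \cite{MTY} conjectured saturation for many families in algebraic combinatorics. Fink, M\'esz\'aros, and St.~Dizier \cite{FMS} settled the Schubert and key polynomials using Schubert matroids, and Besson, Jeralds, and Kiers \cite{BJK} treated Demazure characters in further types. The conjecture for the non-symmetric Macdonald polynomials $E_\mu$ was settled by Bechtloff Weising and Black in the following form.

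\begin{theorem}[\cite{BWB}]\label{thm:main}
For every $\mu\in\Z^n$, the support of $E_\mu$ is M-convex. In particular, $E_\mu$ is saturated.
\end{theorem}

Their proof, the only earlier one known to us, is an induction along the Knop--Sahi recurrence. They identify the fillings in the Haglund--Haiman--Loehr (HHL) formula \cite{HHL} with colorings of a Dyck graph, and they use recolorings of this claw-free graph to follow the support as a column moves. A polyhedral lemma then shows that the union of an M-convex set and its reflection is M-convex under a suitable hypothesis.

Here we describe the support outright and check the exchange axiom on that description. The proof needs no recurrence, graphs, or polyhedral arguments. It consists of Proposition~\ref{prop:support} and Lemma~\ref{lem:exchange}. The only outside inputs are the HHL formula, which \cite{BWB} takes as the definition of $E_\mu$, and the textbook equivalence between the two usual definitions of M-convexity.

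The description itself is implicit in earlier work. Sahi \cite{Sahi} observed that the support of $E_\mu$ is a lower interval in the affine Bruhat order; see \cite[Section 2.1]{HHL}. By Lascoux \cite{Lascoux} (see also Bj\"orner and Brenti \cite{BB}), this order is containment of $n$-cores, which on the abacus becomes the order of Definition~\ref{def:gale}. We use neither result in the proof of Theorem~\ref{thm:main}. Our greedy rule is the ``highest level first'' rule of scheduling theory, which goes back to Hu \cite{Hu}, and our exchange argument adapts the usual one for Schubert matroids. The contribution of this note is to derive the description directly from fillings and to observe that it makes M-convexity immediate.

Section~\ref{sec:background} fixes definitions. In Section~\ref{sec:gale} we determine the support, and in Section~\ref{sec:mconvex} we prove Theorem~\ref{thm:main}. Section~\ref{sec:polytope}, which is not needed for that proof, gives inequalities for the Newton polytope.

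\section{Non-symmetric Macdonald polynomials and their supports}\label{sec:background}

\subsection{Non-symmetric Macdonald polynomials}

Fix $n\ge1$. We write $[k]=\{1,\dots,k\}$, with $[0]=\varnothing$, and $|\mu|=\mu_1+\dots+\mu_n$. The standard basis of $\Z^n$ is $e_1,\dots,e_n$.

\begin{definition}[\cite{HHL}]
The \textbf{diagram} of $\mu\in\Z^n_{\ge0}$ is
\[
D(\mu)=\{(i,r): i\in[n],\ 1\le r\le\mu_i\},
\]
where the box $(i,r)$ lies in column $i$ and row $r$. Below it lies the \textbf{basement}, made of the boxes $(i,0)$ for $i\in[n]$. Two distinct boxes \textbf{attack} each other if they share a row, or if they have the form $(i,r)$ and $(i',r-1)$ with $i<i'$.

A \textbf{filling} of $\mu$ is a map $\sigma:D(\mu)\to[n]$, and its \textbf{content} is $(|\sigma^{-1}(1)|,\dots,|\sigma^{-1}(n)|)$. We always give the basement box $(i,0)$ the entry $i$. The filling is \textbf{non-attacking} if attacking boxes, those of the basement included, have different entries.
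\end{definition}

The HHL formula \cite[Theorem 3.5.1]{HHL} states that, for $\mu\in\Z^n_{\ge0}$,
\begin{equation}\label{eq:HHL}
E_\mu(x;q,t)=\sum_{\sigma\text{ non-attacking}} x^{\mathrm{content}(\sigma)}\,q^{\mathrm{maj}(\sigma)}t^{\mathrm{coinv}(\sigma)}\prod_{u}\frac{1-t}{1-q^{l(u)+1}t^{a(u)+1}}.
\end{equation}
The product runs over the boxes $u\in D(\mu)$ whose entry differs from the entry directly below. All we need to know about $\mathrm{maj}$, $\mathrm{coinv}$, $l$, and $a$ is that they are non-negative integers. The polynomials indexed by the rest of $\Z^n$ are given by
\begin{equation}\label{eq:shift}
E_{\mu+(m,\dots,m)}=(x_1\cdots x_n)^mE_\mu\qquad(m\in\Z).
\end{equation}

As in \cite{BWB}, the parameters $q,t$ are either generic or real numbers with $0<q,t<1$. In the latter range every term of \eqref{eq:HHL} has a positive coefficient, so nothing cancels. In both cases, therefore,
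\begin{equation}\label{eq:supp}
\supp(E_\mu)=\{\text{contents of non-attacking fillings of }\mu\}\qquad(\mu\in\Z^n_{\ge0}).
\end{equation}

\subsection{M-convex sets}

\begin{definition}
A finite nonempty set $L\subset\Z^n$ is \textbf{M-convex} if, whenever $\alpha,\beta\in L$ and $\alpha_i>\beta_i$, there is an index $j$ with $\alpha_j<\beta_j$ and $\alpha-e_i+e_j\in L$.
\end{definition}

It is standard that this is equivalent to the polyhedral definition used in \cite{BWB}: namely, $L=P\cap\Z^n$ for a \textbf{generalized permutahedron} $P$ with integer vertices, meaning a lattice polytope each of whose edges is parallel to some $e_i-e_j$. See \cite[Chapter 4]{Murota} and \cite{BH}. In particular, an M-convex set satisfies $L=\conv(L)\cap\Z^n$.

\section{From Non-attacking Fillings to the Gale Order}\label{sec:gale}

From now on we identify the box $(i,r)$ with the integer
\[
i+n(r-1).
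\]
Thus $D(\mu)$ is a set of positive integers, the basement box in column $i$ is $i-n$, and the box directly above $p$ is $p+n$. Since columns have no gaps,
\begin{equation}\label{eq:flush}
y\ge1\ \text{ and }\ y+n\in D(\mu)\quad\Longrightarrow\quad y\in D(\mu).
\end{equation}

\begin{lem}\label{lem:attack}
Two distinct boxes attack each other if and only if they differ by less than $n$.
\end{lem}

\begin{proof}
Boxes in the same row differ by less than $n$, and boxes at least two rows apart differ by more than $n$. The boxes $(i,r)$ and $(i',r-1)$ differ by $n+i-i'$, which is less than $n$ exactly when $i<i'$.
\end{proof}

\begin{definition}\label{def:gale}
For $\lambda\in\Z^n_{\ge0}$ and $k\ge0$, let $N_k(\lambda)=|D(\lambda)\cap[k]|$. For $\lambda,\mu\in\Z^n_{\ge0}$, write $\lambda\preceq\mu$ if
\[
|\lambda|=|\mu|\qquad\text{and}\qquad N_k(\lambda)\ge N_k(\mu)\ \text{ for all }k\ge0.
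\]
\end{definition}

This says that $D(\lambda)$ is below $D(\mu)$ in the \textbf{Gale order}: for each $s$, the $s$th smallest element of $D(\lambda)$ is at most the $s$th smallest element of $D(\mu)$.

\begin{prop}\label{prop:support}
For $\mu\in\Z^n_{\ge0}$, we have $\supp(E_\mu)=\{\lambda\in\Z^n_{\ge0}:\lambda\preceq\mu\}$.
\end{prop}

\begin{proof}
We use \eqref{eq:supp}. Suppose first that $\mu$ has a non-attacking filling of content $\lambda$. List the boxes with entry $i$ as
\[
i-n=y_{i,0}<y_{i,1}<\dots<y_{i,\lambda_i}.
\]
By Lemma~\ref{lem:attack}, consecutive terms differ by at least $n$, so $y_{i,r}\ge i+n(r-1)$. Hence $(i,r)\mapsto y_{i,r}$ is a bijection $D(\lambda)\to D(\mu)$ that never decreases a box. Its inverse maps $D(\mu)\cap[k]$ into $D(\lambda)\cap[k]$ for every $k$, so $\lambda\preceq\mu$.

Conversely, suppose that $\lambda\preceq\mu$. It suffices to find a bijection $\varphi:D(\lambda)\to D(\mu)$ such that
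\begin{enumerate}
\item[(a)] $\varphi(p)\ge p$ for all $p\in D(\lambda)$, and
\item[(b)] $\varphi(p+n)\ge\varphi(p)+n$ whenever $p,\,p+n\in D(\lambda)$.
\end{enumerate}
Indeed, fill each box $\varphi(p)$ with the column index of $p$. This filling has content $\lambda$. The entry $i$ occupies the boxes $i-n,\ \varphi(i),\ \varphi(i+n),\dots$, each of which exceeds the previous one by at least $n$. So the filling is non-attacking by Lemma~\ref{lem:attack}.

Rank the boxes of $D(\lambda)$ as follows: $p'$ \textbf{outranks} $p$ if $p'$ has more boxes of $D(\lambda)$ above it than $p$ has, or has equally many and lies in a column further left. This is a total order, and
\begin{equation}\label{eq:rank}
p'\text{ outranks }p\ \text{ and }\ p+n\in D(\lambda)\quad\Longrightarrow\quad p'+n\in D(\lambda)\ \text{ and }\ p'+n\text{ outranks }p+n.
\end{equation}

Now visit the boxes $y\in D(\mu)$ in increasing order. Call $p\in D(\lambda)$ \textbf{available at} $y$ if $p\le y$ and $p$ was not chosen at an earlier visit. Such a box exists, because the number of earlier visits is $N_y(\mu)-1<N_y(\lambda)$. Choose the available box $p$ of highest rank, and set $\varphi(p)=y$. As $|\lambda|=|\mu|$, this defines a bijection satisfying (a). Note that $p$ is available at $y\in D(\mu)$ exactly when $p\le y\le\varphi(p)$.

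Suppose that (b) fails, and let $p$ be the box of highest rank for which it fails. Put $y=\varphi(p+n)-n$. Then $p\le y<\varphi(p)$, and $y\in D(\mu)$ by \eqref{eq:flush}. So $p$ was available at $y$ but was not chosen, and therefore $y=\varphi(p')$ for some $p'$ that outranks $p$. By \eqref{eq:rank}, the box $p'+n$ lies in $D(\lambda)$ and outranks $p+n$. Both (a) and (b) hold for $p'$, so
\[
p'+n\le y+n\le\varphi(p'+n).
\]
Thus $p'+n$ was available at $y+n$, where the lower-ranked box $p+n$ was chosen. This is a contradiction.
\end{proof}

\begin{example}
Let $\mu=(0,2,1)$ and $\lambda=(1,2,0)$, so that $D(\mu)=\{2,3,5\}$ and $D(\lambda)=\{1,2,5\}$. The boxes of $D(\lambda)$, from highest rank to lowest, are $2,1,5$. The algorithm gives $\varphi(2)=2$, $\varphi(1)=3$, and $\varphi(5)=5$. Here are the numbered boxes of $\mu$ and the resulting filling, each drawn with its basement.
\[
\begin{ytableau}
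\none & 5 & \none\\
\none & 2 & 3\\
\scriptstyle -2 & \scriptstyle -1 & \scriptstyle 0
\end{ytableau}
\hspace{1in}
\begin{ytableau}
\none & 2 & \none\\
\none & 2 & 1\\
1 & 2 & 3
\end{ytableau}
\]
The ranking matters: the increasing bijection $D(\lambda)\to D(\mu)$ would put the entry $2$ in both of the attacking boxes $3$ and $5$.
\end{example}

\section{M-convexity}\label{sec:mconvex}

\subsection{An exchange lemma}

\begin{lem}\label{lem:exchange}
For $\mu\in\Z^n_{\ge0}$, the set $\{\lambda\in\Z^n_{\ge0}:\lambda\preceq\mu\}$ is M-convex.
\end{lem}

\begin{proof}
The set is finite and contains $\mu$. Let $\alpha,\beta\preceq\mu$ with $\alpha_i>\beta_i$. Let $u$ be the top box of column $i$ of $D(\alpha)$, so $u\notin D(\beta)$. Since $|\alpha|=|\beta|$, the set $D(\beta)\setminus D(\alpha)$ is nonempty. Let $v$ be its smallest element, and let $j$ be the column of $v$. Then $\alpha_j<\beta_j$ and $v=(j,\alpha_j+1)$, so $\gamma=\alpha-e_i+e_j$ has diagram
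\[
D(\gamma)=(D(\alpha)\setminus\{u\})\cup\{v\}.
\]
If $k\ge v$, then $N_k(\gamma)\ge N_k(\alpha)\ge N_k(\mu)$. If $k<v$, then $D(\beta)\cap[k]\subseteq D(\alpha)\setminus\{u\}$ by the choice of $v$, so $N_k(\gamma)\ge N_k(\beta)\ge N_k(\mu)$. Hence $\gamma\preceq\mu$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translation preserves M-convexity, so by \eqref{eq:shift} we may assume that $\mu\in\Z^n_{\ge0}$. Then $\supp(E_\mu)$ is M-convex by Proposition~\ref{prop:support} and Lemma~\ref{lem:exchange}. An M-convex set contains every lattice point of its convex hull, so $E_\mu$ is saturated.
\end{proof}

\subsection{Bruhat intervals}

Let $\le$ denote the Bruhat order on $\Z^n$. Sahi's result is that $\supp(E_\mu)=\{\lambda:\lambda\le\mu\}$ \cite{Sahi}, \cite[Section 2.1]{HHL}. Combining it with Theorem~\ref{thm:main}, as in \cite{BWB}, recovers Conjecture 3.8 of \cite{MTY}.

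\begin{cor}[\cite{BWB}]
For $\mu\in\Z^n$, the polytope $\conv\{\lambda:\lambda\le\mu\}$ is a generalized permutahedron, and each of its lattice points $\lambda$ satisfies $\lambda\le\mu$.
\end{cor}

We refer to \cite{BWB} for the applications to affine Demazure characters and to moment polytopes of affine Schubert varieties.

\section{Recovering the Newton Polytope from the Diagram}\label{sec:polytope}

Besson, Jeralds, and Kiers \cite{BJKaffine} used geometric invariant theory to find inequalities for the closely related affine Demazure weight polytopes. For $\Newt(E_\mu)$, inequalities can be read off from Proposition~\ref{prop:support}.

Fix $\mu\in\Z^n_{\ge0}$. For $x\in\R^n$ and $S\subseteq[n]$, write $x(S)=\sum_{i\in S}x_i$. For $k\ge0$, let $c_k\in\Z^n$ be the vector whose $i$th coordinate counts the elements of $[k]$ in column $i$, and let $b_k=|\mu|-N_k(\mu)$. Define
\[
\rho_\mu(S)=\min_{k\ge0}\,\bigl(c_k(S)+b_k\bigr).
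\]

\begin{prop}
The function $\rho_\mu$ is submodular, and
\[
\Newt(E_\mu)=\{x\in\R^n: x([n])=|\mu|,\ \ x(S)\le\rho_\mu(S)\text{ for all }S\subseteq[n]\}.
\]
\end{prop}

\begin{proof}
Call the right-hand side $P$. Taking $k=0$ gives $\rho_\mu(S)\le|\mu|$, and applying this to $S=[n]\setminus\{i\}$ shows that $P\subseteq\R^n_{\ge0}$. For $\lambda\in\Z^n_{\ge0}$, counting the boxes greater than $k$ column by column gives
\[
|\lambda|-N_k(\lambda)=\sum_{i=1}^n\max\bigl(0,\ \lambda_i-(c_k)_i\bigr)=\max_{S\subseteq[n]}\bigl(\lambda(S)-c_k(S)\bigr).
\]
So $\lambda\preceq\mu$ if and only if $|\lambda|=|\mu|$ and $\lambda(S)\le c_k(S)+b_k$ for all $k$ and $S$. By Proposition~\ref{prop:support}, $\supp(E_\mu)=P\cap\Z^n$.

Next, let the minima defining $\rho_\mu(S)$ and $\rho_\mu(T)$ be attained at $k$ and $\ell$, where by symmetry $k\le\ell$. Since $c_k(T\setminus S)\le c_\ell(T\setminus S)$,
\begin{align*}
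\rho_\mu(S\cup T)+\rho_\mu(S\cap T)&\le c_k(S\cup T)+b_k+c_\ell(S\cap T)+b_\ell\\
&\le c_k(S)+b_k+c_\ell(T)+b_\ell=\rho_\mu(S)+\rho_\mu(T).
\end{align*}
Thus $\rho_\mu$ is submodular. Also $\rho_\mu(\varnothing)=0$ because $b_k=0$ for large $k$, and $\rho_\mu([n])=|\mu|$ because $N_k(\mu)\le k$. So $P$ is the base polytope of an integer-valued submodular function. Such a polytope has integer vertices by a theorem of Edmonds \cite{Edmonds}. Hence $P=\conv(P\cap\Z^n)=\Newt(E_\mu)$.
\end{proof}

\begin{example}
For $\mu=(0,2,0)$ we have $D(\mu)=\{2,5\}$. Then $\rho_\mu(\{3\})=1$, attained at $k=2$, and $\rho_\mu(S)=2$ for every other nonempty $S$. The Newton polytope is given by $x\ge0$, $x_1+x_2+x_3=2$, and $x_3\le1$. Accordingly, $E_{(0,2,0)}$ contains every quadratic monomial except $x_3^2$.
\end{example}

\end{document}
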